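# Density of hyperbolicity in the real tangent family

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $T_t(z)=it\tan z$ has an attracting cycle for an open and dense set of real $t$, and that a non-periodic kneading sequence determines $t>0$. In particular, the limit of the doubling and merging cascade of Chen, Jiang and Keen is rigid and is exactly the boundary of chaos.

## 1. Introduction

The map $T_t$ has no critical points and has two asymptotic values $\pm t$. It is *hyperbolic* if it has an attracting cycle. Since $T_{-t}^2=T_t^2$, we take $t>0$. On the real line $T_t^2=-f_t$, where
$$f(x)=f_t(x)=t\tanh(t\tan x).$$
This map is odd and $\pi$-periodic. It sends each *cell* $(k\pi-\frac\pi2,k\pi+\frac\pi2)$ increasingly onto $(-t,t)$.

The endpoints of cells are *poles*, and points whose orbits contain a pole are *prepoles*. The *itinerary* of a point lists the indices $k$ of the cells it visits. We call $t$ *virtual* if it is a prepole of $f_t$. Otherwise its itinerary $\nu=\nu_0\nu_1\dots$ is the *kneading sequence*. We call $t$ *aperiodic* if it is not virtual and $\nu$ is not periodic. This includes strictly preperiodic $\nu$.

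For $t\le\pi$, the map $|f_t|$ extends to a smooth unimodal map of $[0,\pi]$ with a flat critical point at $\pi/2$.

### Previous results

Chen, Jiang and Keen [CJK1], building on Keen and Kotus [KK], constructed a cascade of hyperbolic intervals converging to an infinitely renormalizable parameter $t_\infty$. They also proved positive transversality at virtual parameters. They recently extended transversality to more general meromorphic families [CJK2]. Levin, Shen and van Strien [LSvS] proved monotonicity of kneading for other families with flat critical points. These results do not exclude intervals of non-hyperbolic parameters, for example one with left endpoint $t_\infty$.

Density of hyperbolicity is known for real quadratic polynomials [GS, Ly], for real polynomials with real critical points [KSvS], and for large classes of real entire functions and circle maps [RvS1]. The underlying rigidity theorems, including [CvS], require critical points of finite order. For meromorphic maps, [RvS2] excludes invariant line fields under non-recurrence assumptions. For flat critical points, Levin and Świątek [LS] proved uniqueness of renormalization fixed points in the Eckmann–Wittwer class.

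### New results

**Theorem A.** *The set of $t\in\mathbb R$ for which $T_t$ is hyperbolic is open and dense.*

**Theorem B.** *Two aperiodic parameters with the same kneading sequence are equal.*

**Corollary C.** *The limit $t_\infty$ is the only $t\in(0,\pi]$ for which $|f_t|$ is infinitely renormalizable of doubling type. The entropy of $|f_t|$ is zero for $t\le t_\infty$ and positive for $t_\infty<t\le\pi$.*

Theorems A and B make no assumption on recurrence or renormalization type, and they allow $t>\pi$. To my knowledge all three statements are new.

### Method

The main step shows that the real conjugacy $H$ between two aperiodic maps is quasisymmetric. In the spirit of [BA, NS], we bound $\int u\,d(\tilde u\circ H)$ by Dirichlet-type energies. We expand this integral over disjoint discs attached to prepoles, an idea reminiscent of transboundary extremal length [Sc]. Each disc contributes only the *logarithm* of the distortion we are trying to bound, so the estimate improves itself. Area estimates show that the expansion has no remainder.

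We use Koebe's distortion theorem and standard one-dimensional dynamics [MvS] freely.

## 2. Inverse branches

In §§2–5, $t$ is aperiodic unless stated otherwise. Then $t>\pi/2$. Put $A=\nu_0\pi+\pi/2$, so $A>t$. *Words* are finite strings of integers $k$ with $|k|\le\nu_0$, and they are negated letter by letter. Constants $C$ may depend on the parameters.

Define
$$\ell(z)=\log\frac{t+z}{t-z},\qquad \varphi_k(y)=k\pi+\arctan\frac{y}{2t},\qquad \psi_k=\varphi_k\circ\ell .$$
The map $\ell$ sends the upper half-plane $\mathbb H$ conformally onto $\{0<\operatorname{Im}y<\pi\}$. The map $\varphi_k$ is univalent on $\mathbb H\setminus[2ti,i\infty)$, with values in $\mathbb H$.

Since $2t>\pi$, the $\psi_k$ are bounded univalent self-maps of $\mathbb H$ with disjoint images. They extend continuously to $\mathbb R$, and on $(-t,t)$ they are inverse branches of $f$. Write $\psi_{k_0\dots k_{n-1}}=\psi_{k_0}\circ\dots\circ\psi_{k_{n-1}}$ and $\Phi_{\beta k}=\psi_\beta\circ\varphi_k$.

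The *orbit* of $z\in\mathbb H$ is defined by $z_0=z$ and $z_{j+1}=\psi_k^{-1}(z_j)$, for as long as $z_j$ lies in some $\psi_k(\mathbb H)$ with $|k|\le\nu_0$. These letters $k$ form its itinerary.

**Depth and angle.** Put $v(z)=(t-z)/(t+z)$ for $\operatorname{Re}z\ge0$, and $v(z)=v(-\bar z)$ otherwise. The *depth* of $z$ is $-\log|v(z)|=|\operatorname{Re}\ell(z)|$. Its *angle* is $|\arg v(z)|=\operatorname{Im}\ell(z)$. Let $I_\rho=\{x\in(0,t):v(x)<\rho\}$.

**Exit discs.** For a pole $c$ with $|c|\le A$, let $\chi_c(y)=c-\arctan(2t/y)$. This map is univalent on $\mathbb H\setminus(0,2ti]$. If $c=k\pi\pm\pi/2$, it agrees with $\varphi_k$ where $\pm\operatorname{Re}y>0$. For $\omega=(\beta,c)$, with $\beta$ a possibly empty word, put
$$\eta=4t,\qquad \Omega=\{\operatorname{Im}y>\eta\},\qquad \Psi_\omega=\psi_\beta\circ\chi_c,\qquad \Delta_\omega=\Psi_\omega(\Omega).$$
The sets $\chi_c(\Omega)$ are disjoint from one another and from all $\psi_k(\mathbb H)$. Hence **the $\Delta_\omega$ are pairwise disjoint**.

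**Pullbacks.** An open interval $J$ is a *pullback* of $I$, of order $n\geq0$, if $f^n:J\to I$ is a homeomorphism. For $I=(a,b)$ we use Sullivan's Poincaré neighbourhoods
$$D_\phi(I)=\Big\{z:\Big|\arg\frac{z-a}{b-z}\Big|<\phi\Big\},\qquad D(I)=D_{\pi/2}(I).$$
Extending $\psi_k$ by reflection, the Schwarz lemma gives
$$\psi_k(D_\phi(I))\subset D_\phi(\psi_k(I))\quad\text{for }I\subset(-t,t).\tag{1}$$
For each $\varepsilon>0$ and all large $y_0$ we also have
$$\operatorname{Re}y>0,\ \ |\arg(y-y_0)|\le\phi\le\tfrac{2\pi}3\ \Longrightarrow\ \varphi_k(y)\in D_{\phi+\varepsilon}\big(\varphi_k((y_0,\infty))\big).\tag{2}$$
Indeed, the ratio defining $D_{\phi+\varepsilon}$ equals $\frac{y-y_0}{y_0}(1+O(y_0^{-2}))$. The mirror statement holds for $\operatorname{Re}y<0$.

## 3. Real dynamics

For $t>1$ the Schwarzian derivative $Sf=2-2t^2\sec^4x$ is negative. So $(f^n)'$ has no local minimum; this is the *minimum principle*.

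**Lemma 1.** *Let $t>1$ be non-virtual.*

1. *The sequence $\nu$ is periodic if and only if $f$ has a non-repelling periodic point. This holds whenever an iterate of $f$ maps a nondegenerate interval continuously into itself.*
2. *Suppose $t$ is aperiodic. If $f^n$ maps an interval $J$ continuously into the $\varepsilon$-neighbourhood of a pole, with $\varepsilon<1$, then $|J|\le4\varepsilon$.*
3. *If $t$ is aperiodic, prepoles are dense in $\mathbb R$.*

*Proof.* (1) Suppose $f^n$ maps a nondegenerate interval continuously into itself. Then some $f^n$-orbit converges strictly monotonically to a point $x$. If $f^n$ were discontinuous at $x$, then $x$ would be both a prepole and a point of the orbit of $\pm t$, which is impossible. So $x$ is periodic and non-repelling. If $\nu$ is periodic, this applies to the interval of points with itinerary $\nu$.

Conversely, let $f^n(x)=x$ and $(f^n)'(x)\le1$. By the minimum principle, $(f^n)'<1$ on one side of $x$, up to the first discontinuity. That interval is invariant under $f^n$, so it has a periodic itinerary. One of its iterates ends at $\pm t$. Hence $\nu$ is periodic.

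(2) Let $\tau(x)$ be the distance from $x$ to the poles. We first show, by Guckenheimer's argument [Gu], that
$$\tau(f^nx)=\min_{0\le j\le n}\tau(f^jx)\ \Longrightarrow\ (f^n)'(x)\ge1.\tag{3}$$
By the chain rule we may assume $\tau(f^nx)\le\tau(x)<\tau(f^jx)$ for $0<j<n$.

If $\tau(f^nx)=\tau(x)$, then $f^nx\equiv\pm x\pmod\pi$. So $f^nx$ is periodic, and $(f^n)'(x)>1$ by part 1.

Otherwise take the maximal interval about $x$ on which all these inequalities are strict. An endpoint $e$ is not a pole, since $t$ is not virtual. So $\tau(f^je)=\tau(e)$ for some $0<j\le n$. The sequence $\tau(f^ie)$ is then periodic with minimum $\tau(e)$, which forces $\tau(f^ne)=\tau(e)$. Thus $(f^n)'>1$ at both endpoints, and the minimum principle gives (3).

Now cut $J$ at the preimage of the pole, if there is one. On each part, every function $\tau\circ f^j$ with $0\le j\le n$ is quasi-concave, so their minimum is too. This minimum takes values in $[0,\varepsilon]$. By (3), its derivative has modulus at least $1$ almost everywhere. So each part has length at most $2\varepsilon$.

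(3) Suppose $J$ is an open interval without prepoles. Let $J_n$ be the maximal such interval containing $f^nJ$. By part 1 the $J_n$ are disjoint, so $\sum|J_n|<\infty$. By part 2 they stay away from the poles for large $n$. There $\log f'$ is Lipschitz, and the Denjoy–Schwartz distortion argument shows that a neighbourhood of $\overline{J_n}$ has no prepoles. This contradicts maximality. ∎

We now fix some combinatorial notation. Let $w(n)=\nu_0\dots\nu_{n-1}$. For $n\geq1$, let $Z_n\ni t$ be the open interval of points whose itinerary begins with $w(n)$. Write $Z_n^+=Z_n\cap(0,t)=I_{\zeta_n}$. By Lemma 1, $\zeta_n\to0$.

- A *border* of a word $\alpha$ is an integer $0\le b<|\alpha|$ such that $\alpha$ ends with $\pm w(b)$.
- A time $q\ge1$ is a *positive* or *negative return* to $Z_m$ if $f^q(t)$ lies in $Z_m$ or $-Z_m$, respectively. It is *closest* if $|f^q(t)|>|f^j(t)|$ for $0<j<q$.
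- A *return branch at scale $\rho$* is a pullback of $\pm I_\rho$ containing $t$.
- We call $\rho$ a *$\delta$-barrier* if all return branches at scale $\rho$ lie in $\{v<(1-\delta)\rho\}$.

**Lemma 2.** *Let $q$ be a return to $Z_m$ that is negative or closest, and suppose there is no earlier negative return to $Z_m$. Then $m$ is the longest border of $w(m+q)$, and $Z_{m+q}$ is a pullback of $\pm Z_m^+$ of order $q$.*

*Proof.* Suppose $m+j$ is a border, with $0<j<q$. Then $q-j$ is a return to $Z_{m+j}$, necessarily positive. It follows that $j$ is a return to $Z_m$ with the same sign as $q$. So both are positive, and $q$ is closest. But $f^j$ increases on $Z_{m+j}$, so $0<f^j(f^{q-j}t)<f^j(t)$, a contradiction.

Now pull $\pm Z_m^+$ back along the orbit of $t$. For $0<j<q$ the $j$-th pullback cannot contain $\pm t$, since $m+j$ is not a border. So it lies in $(-t,t)$ and can be pulled back again. The last pullback is $Z_{m+q}$. ∎

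The next lemma adapts the classical shortest interval argument (see [MvS]).

**Lemma 3.** *There is $\delta_1\in(0,\frac12)$ with the following property. Let $q$ be the first negative return to $Z_m$. Put $X=Z_{m+q}^+$ and $\rho=(1+\delta_1)\zeta_{m+q}$. Then:*

1. *$q>m$ and $\zeta_q=\zeta_{m+q}$;*
2. *no $f^b(X)$ with $0<b<q$ is contained in $\pm I_\rho$;*
3. *every return branch at scale $\rho$ lies in $\{v<\zeta_{m+q}\}$.*

*Proof.* Write $X_j=f^j(X)$. By Lemma 2, $X_q=(-t,f^q(t))$. So the left endpoint of $X$ is not in $Z_q$, and $Z_q^+=X$. If $-f^q(t)\in X$, then $f^{2q}$ maps $X$ into itself, contrary to Lemma 1. Hence $-f^q(t)\in Z_m\setminus Z_q$. This gives $q>m$ and $X_q\supset-X$.

For $0<j<q$, the interval $X_j$ misses $\pm X$, since $m+q-j$ is not a border. Let $X_i$ be the shortest of $X_0,\dots,X_{q-1}$. If $i=0$, part 2 is immediate.

Let $i>0$. At each endpoint of $Z_i$, some $f^j$ with $1\le j\le i$ has one-sided limit $\pm t$. This iterate maps the adjacent component of $Z_i\setminus X$ onto the interval between $X_j$ and $\pm t$, which contains $\pm X$. So the $f^i$-image of that component contains $\pm X_{i-j}$.

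Thus $f^i(Z_i)$ contains the concentric triple of $X_i$. By Koebe, the preimage in $Z_i$ of the concentric double contains $I_\rho$, for an absolute $\delta_1$. If $X_b\subset\pm I_\rho$, it follows that $|f^i(X_b)|\le|X_i|/2$. But $f^i(X_b)$ equals $X_{i+b}$ if $i+b<q$, and contains $-X_{i+b-q}$ otherwise. This contradicts the choice of $i$.

For part 3, a return branch of order at least $q$ lies in $Z_q$. One of smaller order cannot contain $X$, by part 2. ∎

**Lemma 4.** *There are $\delta,C>0$ such that $[\rho/C,\rho]$ contains a $\delta$-barrier for every $\rho\le\zeta_1$.*

*Proof.* Suppose $[e^{-3B}\rho,\rho]$ contains none, where $B$ is large and $\delta$ is small.

If $\zeta_{n+1}<s\le\zeta_n$, every return branch at scale $s$ lies in $Z_{n+1}$. So for each $s$ in our range, $[(1-\delta)s,s]$ contains some $\zeta_n$. With this accuracy choose
$$\zeta_m\approx\rho/2,\qquad\zeta_{m'}\approx e^{-B}\zeta_m,\qquad\zeta_{m''}\approx e^{-1/2}\zeta_{m'}.$$

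Since $\zeta_{m'}$ is not a barrier, there is a first return $b$ to $Z_{m'}$. All return branches at that scale lie in $Z_{b+m'}$, so $\zeta_{b+m'}\ge(1-\delta)\zeta_{m'}$.

If $Z_m$ has a first negative return $q$, then $(1+\delta_1)\zeta_q$ is a barrier by Lemma 3. It must lie below our range, so $q>b$. In all cases, therefore, $b$ is a positive closest return, and by Lemma 2, $Z_{b+m}$ is a pullback of $Z_m^+$.

Hence
$$h(y)=\zeta_{m'}^{-1}\,v\big(\Phi_{w(b)}(y-\log\zeta_{m'})\big)$$
extends to a real-symmetric univalent function on $|y|<B$. We have $h(0)\ge1-\delta$. Also $h(y)<e^{-y}$ for real $y$, because $f^b$ maps no interval into itself.

By Koebe, as $B\to\infty$ and $\delta\to0$, the function $h$ tends to the tangent line $1-y$. Evaluating near $y=1/2$, we find that $b$ is also the first return to $Z_{m''}$, and that
$$\zeta_{b+m''}/\zeta_{m''}\approx e^{1/2}/2<0.9.$$
So $\zeta_{m''}$ is a barrier, a contradiction. ∎

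**Lemma 5.** *At least one of the following holds.*

- **Case I.** *The number of borders of $w(n)$ is bounded along a sequence $n_j\to\infty$.*
- **Case II.** *Every $Z_m$ has a negative return.*

*Proof.* Suppose $Z_m$ has no negative return. If $\sup_{q\ge1}|f^q(t)|=t$, there are infinitely many closest returns $q$ to $Z_m$. For these, $w(m+q)$ has at most $m+1$ borders by Lemma 2. Otherwise some $Z_{m'}$ has no returns, and all borders of all $w(n)$ are less than $m'$. ∎

In Case II, fix a large $n_0$. Let $n_{j+1}=n_j+q_j$, where $q_j$ is the first negative return to $Z_{n_j}$. Put $w_j=w(n_j)$ and $r_j=\zeta_{n_j}$. We have three properties.

- **(C1)** The borders of $w_j$ are $n_{j-1},\dots,n_0$ and some integers below $n_0$.
- **(C2)** $w_{j+1}$ consists of $w_j$, a nonempty word, and $-w_j$.
- **(C3)** $(1+\delta_1)r_{j+2}<r_j$.

The first follows from Lemma 2, and the second from Lemma 3(1). The third is Lemma 3(2) with $m=n_{j+1}$ and $b=q_j$.

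In both cases the sequence $(n_j)$ is defined combinatorially from $\nu$.

## 4. Area estimates

A *weight* $W$ is a finite convex combination of functions
$$\frac{r^2}{(r+|z-x|)^4},$$
with *centre* $x\in[-t,t]$ and *radius* $r>0$. Let $\mu$ be the measure on $\mathbb H$ with density $W$. Then $\mu(\mathbb H)\le1$, and $\log W$ is $4$-Lipschitz in the hyperbolic metric of $\mathbb H$. Koebe's theorem therefore gives:

**(K)** *If $F$ is a univalent map from a simply connected domain into $\mathbb H$, then $(W\circ F)|F'|^2$ varies by a bounded factor on sets of bounded hyperbolic diameter. The bound is independent of $F$ and $W$.*

We also need distortion control across the real axis. Hyperbolic metrics have curvature $-1$.

**Lemma 6.** *Let $I\not\ni0$ be an open interval and $0<\rho<1$. Suppose that every pullback of $\pm I$ containing $t$ lies in $\{v<\rho\}$. Let $z_0,\dots,z_n$ be an orbit with itinerary $\beta$, such that $z_n\in D(I)$ and $|v(z_j)|\ge\rho$ for all $j$.*

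*Then $\psi_\beta$ extends univalently to the hyperbolic disc $B\subset D(I)$ of radius $\log2$ about $z_n$, and omits $t$ there.*

*Proof.* Pull $I$ back along the orbit for as long as the intervals lie in $(-t,t)$. If they all do, (1) proves the claim.

Otherwise let $J$ be the first that does not, with $z_j\in D(J)$. By symmetry assume $J\subset(0,\infty)$. Either $t\in J$ or $J\subset(t,\infty)$. In both cases $v(D(J))\subset\{\operatorname{Re}v<\rho\}$.

In this half-plane, the hyperbolic $\log 2$-neighbourhood of $[0,\rho)$ lies in $\{|v|<\rho\}$, so it does not contain $v(z_j)$. By the Schwarz lemma, the image of $B$ at time $j$ lies in $\{\operatorname{Re}z>0\}\setminus(0,t]$.

On that domain $\ell$, continued across $(t,\infty)$, is univalent with values in the first quadrant. So any remaining branches are univalent there and take values in $\mathbb H$. ∎

Suppose all centres of $W$ equal $t$. Since $\psi_\beta$ omits $t$, Koebe shows that $(W\circ\psi_\beta)|\psi_\beta'|^2$ varies by a bounded factor on the concentric disc of half the radius.

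Define
$$R(Y)=\mu\{z:\text{some }z_j\text{ has depth}>Y\},\qquad S(Y)=\sum_\omega\mu\big(\Psi_\omega\{y\in\Omega:|y|>Y\}\big).$$

**Proposition 7.** *Suppose all centres of $W$ equal $t$ and all radii are at least $e^{-Y_1}$, where $Y_1\ge1$. Then for $Y\ge Y_1^2$,*
$$S(Y)\le CY^{-2/3},\qquad R(Y)\le CY^{-5/3},$$
*with $C$ independent of $W$ and $Y_1$.*

*Proof.* We prove two inequalities and combine them.

**Step 1.** For large $Y\ge8Y_1$,
$$R(Y)\le C\,Y^{-1}S(Y/4)+Ce^{-Y/4}.\tag{4}$$

Points of depth greater than $Y/4$ have mass at most $Ce^{2Y_1-Y/2}\le Ce^{-Y/4}$. Let $E$ be the rest of the set defining $R(Y)$. By Lemma 4, there are at least $Y/C$ numbers $d\in[Y/4,Y/2]$, mutually at least $1$ apart, such that $e^{-d}$ is a $\delta$-barrier. Fix one.

For $z\in E$, let $N\ge1$ be the first time with $|v(z_N)|<(1-\delta)e^{-d}$. Let $\alpha=\beta k$ be the first $N$ letters of the itinerary, and let $y=\ell(z_N)$. We treat $\xi=\operatorname{Re}y>0$; the other case is its mirror image. Then $\xi-d\ge\delta$ and $0<\operatorname{Im}y<\pi$.

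Put $I=\varphi_k((d,\infty))$. By (2), $\varphi_k$ maps the sector $|\arg(y'-d)|<\pi/2-\delta/10$ into $D(I)$. Apply Lemma 6 to $z_0,\dots,z_{N-1}$, with $\rho=(1-\delta)e^{-d}$. It shows that $\sigma_\alpha=(W\circ\Phi_\alpha)|\Phi_\alpha'|^2$ varies by a bounded factor on a disc of radius $(\xi-d)/C$ about $y$. Together with (K), this gives
$$\sigma_\alpha(y)\le C\sigma_\alpha\big(\xi+i(\eta+\xi-d+s)\big),\qquad0<s<1.$$

Integrate over the values of $y$ that occur, and over $s$. We obtain $\mu(E)\le C\sum_\omega\mu(\Psi_\omega(\Sigma_d))$, where
$$\Sigma_d=\{y:|\operatorname{Re}y|>d,\ \ 0<\operatorname{Im}y-|\operatorname{Re}y|+d-\eta<1\}.$$
The $\Sigma_d$ are disjoint subsets of $\Omega\cap\{|y|>Y/4\}$. Summing over $d$ proves (4).

**Step 2.** For large $Y'$ and $Y\ge Y'$,
$$S(Y)\le R(Y')+C(Y'/Y)^2.\tag{5}$$

We may assume $Y/Y'$ is large. Let $\omega=(\beta,c)$, $\varepsilon=1/(10Y')$ and $I=(c-\varepsilon,c+\varepsilon)$.

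Suppose a pullback $J$ of $\pm I$ contains $t$, and write $J\cap(-t,t)=I_s$. The interval $\psi_0(I_s)$ ends at $\pi/2$, and by Lemma 1(2) its length is at most $4\varepsilon$. Hence $-\log s\ge2t\cot4\varepsilon\ge Y'$. So $I$ satisfies the hypothesis of Lemma 6 with $\rho=e^{-Y'}$.

Put $\Delta'_\omega=\Psi_\omega(\Omega\cap\{|y|>Y\})$. Those $\Delta'_\omega$ that lie in the set defining $R(Y')$ contribute at most $R(Y')$ in total.

For any other $\omega$, Lemma 6 applies to an orbit ending within $C/Y$ of $c$. So $(W\circ\psi_\beta)|\psi_\beta'|^2$ varies by a bounded factor on $|z-c|<\varepsilon/10$. Comparing areas in this disc gives $\mu(\Delta'_\omega)\le C(Y'/Y)^2\mu(\Delta_\omega)$. Summing proves (5).

**Conclusion.** Since $R,S\le1$, we may assume $Y$ is large. Inequality (4) gives $R(Y')\le C/Y'$ for $Y'\ge8Y_1$. Taking $Y'=Y^{2/3}$ in (5) gives $S(Y)\le CY^{-2/3}$ whenever $Y^{2/3}\ge8Y_1$. Substituting this in (4) finishes the proof. ∎

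Next we show that following the kneading sequence at small angles forces a point to be deep.

**Lemma 8.** *In Case II there is $\theta_0>0$ with the following property for all $j\ge2$. If the itinerary of $z$ begins with $\pm w_{j+1}$, and $z_0,\dots,z_{n_{j+1}}$ have angle at most $\theta_0$, then $|v(z)|<(1+\delta_1/2)r_j$.*

*Proof.* For $j=2$ use compactness. As $\theta_0\to0$, such orbits accumulate only on real orbits starting in $\pm\overline{Z_{n_3}^+}$. The restrictions on $\theta_0$ below do not depend on $j$.

Assume the claim for $j$, and let $z$ follow $w_{j+2}$ at angles at most $\theta_0$. Put $\rho=(1+\delta_1)r_j$. By (C3), $I_\rho\subset Z_{n_{j-2}}$.

Call a time $i$ a *restart* if $\pm w_{j-2}$ begins at position $i$ and $|v(z_i)|<(1+\delta_1/2)r_j$. The copy of $-w_{j+1}$ in (C2) begins at $q=q_{j+1}>n_{j+1}$. By the induction hypothesis, $q$ is a restart.

We claim that for every $i<q$ we have $z_i\in D(J_i)$, where $J_i$ is the pullback of $\pm I_\rho$ along the orbit from the first restart after $i$. Note that the points of $J_i$ then share their first $n_{j-2}$ letters with $z_i$.

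We argue downwards in $i$. If $i$ is a restart, (2) gives the claim for $i-1$, provided $\theta_0$ is small. If $i$ is not a restart, then by (1) it suffices to show $J_i\subset(-t,t)$.

Suppose this fails. Since $\operatorname{Re}v(z_i)>0$, the interval $J_i$ meets $(-t,t)$, so it contains $\pm t$. Then $\pm w_{j-2}$ begins at $i$, and Lemma 3(3) gives $\operatorname{Re}v(z_i)<r_j$. As the angle is small, $i$ is a restart. This contradiction proves the claim.

For $j-2\le l\le j+1$ put $i_l=n_{j+1}-n_l$. By (C2), $\pm w_l$ begins at $i_l$. In particular $J_{i_{j-2}}\subset\pm Z_{n_{j-2}}$, so
$$|\arg(r_{j-2}-v(z_{i_{j-2}}))|<\pi/2.$$

Write $v=v(z_{i_l})$. The formula
$$\log\frac{r_l}{v}=\int_0^1\frac{r_l-v}{(1-s)r_l+sv}\,ds$$
shows that the arguments of $\log(r_l/v)$ and $r_l-v$ differ by at most $\theta_0$. Suppose $|\arg(r_l-v)|\le\phi\le11\pi/18$ and $l\le j$. For $n_0$ large and $\theta_0$ small, (2), Lemma 2 and (1) give
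$$z_{i_{l+1}}\in D_{\phi+\pi/18}(\pm Z_{n_{l+1}}).$$
Hence $|\arg(r_{l+1}-v(z_{i_{l+1}}))|\le\phi+\pi/18$.

Three such steps yield $|\arg(r_{j+1}-v(z))|\le2\pi/3$. Since $|\arg v(z)|\le\theta_0$, the law of sines gives $|v(z)|\le(1+C\theta_0)r_{j+1}$. This completes the induction. ∎

**Lemma 9.** *In Case II, let $E_j$ be the set of $z\in\mathbb H$ whose itinerary contains $\pm w_j$. For $W=(1+|z-t|)^{-4}$ we have $\mu(E_j)\le Cj^{-5/3}$.*

*Proof.* Let $N(z)$ count the times $i\ge1$ at which $z_i$ has angle greater than $\theta_0$. Then
$$\int N\,d\mu=\sum_{\alpha\ne\emptyset}\ \int_{\theta_0<\operatorname{Im}y<\pi}\sigma_\alpha\le C\sum_\omega\mu(\Delta_\omega)\le C.$$
Here we used (K) to compare $\sigma_\alpha$ at $y$ and at $y\pm1+i\eta$, where the sign is that of $\operatorname{Re}y$.

Let $j$ be large and $h=\lfloor j/2\rfloor$. By (C2), $w_j$ contains $2^{j-h-1}$ copies of $\pm w_{h+1}$, separated by nonempty words. If $z\in E_j$, then either $N(z)\ge2^{j-h-1}-1$, or Lemma 8 applies to one of these copies. In the second case the orbit reaches depth $j/C$, by (C3). Now apply Chebyshev's inequality and Proposition 7. ∎

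## 5. Quasisymmetry

Let $t,\tilde t$ be aperiodic with the same kneading sequence. Tildes denote objects belonging to $\tilde t$. We use the same case and the same sequence $(n_j)$ for both maps.

By Lemma 1(3) and kneading theory, matching itineraries defines an increasing homeomorphism $H$ of $\mathbb R$ with $Hf=\tilde fH$. It is odd, commutes with $x\mapsto x+\pi$, and sends $t$ to $\tilde t$.

**Theorem 10.** *$H$ is quasisymmetric.*

Fix $p=19/10$, and let
$$\|a\|_p=\sup\Big(\sum_i|a(x_{i+1})-a(x_i)|^p\Big)^{1/p}$$
denote $p$-variation, the supremum being over increasing finite sequences. We use these standard facts about continuous functions of finite $p$-variation on a compact interval [Yo; FV, Chapters 5–6].

- The Riemann–Stieltjes integral $\int a\,db$ exists, and $|\int(a-a(x_0))\,db|\le C\|a\|_p\|b\|_p$. This is Young's inequality.
- The quantity $\|a\|_p^p$ is superadditive over intervals, and tends to zero uniformly on short intervals.

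Throughout this section, $u$ and $\tilde u$ are real Lipschitz functions on $\overline{\mathbb H}$ with $|\nabla u|^2\le W$ and $|\nabla\tilde u|^2\le\tilde W$, for some weights.

### 5.1. Expansion along an exit disc

Put $\xi_0=\log\frac{A+t}{A-t}$. The map $\ell$ sends $\{x\in\mathbb R:t<|x|\le A\}$ onto $\{\xi+i\pi:|\xi|\ge\xi_0\}$. Define
$$a_\omega(\xi)=u(\Psi_\omega(\xi+i\pi))\qquad(|\xi|\ge\xi_0),$$
and interpolate affinely on $[-\xi_0,\xi_0]$.

For dyadic intervals $I$ of length $2^m$, $m\ge0$, the boxes $Q_I=I\times(\eta|I|,2\eta|I|]$ tile $\Omega$. Let
$$e_{\omega,I}^2=\mu(\Psi_\omega Q_I),\qquad\langle I\rangle=\sup_{Q_I}|y|,\qquad V_\omega^2=\sum_I\langle I\rangle^{1/10}e_{\omega,I}^2 .$$

Put $a^{(-1)}=a_\omega$ and $a^{(m)}(\xi)=u(\Psi_\omega(\xi+i\eta2^m))$. As $m\to\infty$, these converge uniformly to a constant. By (K), the difference $d_m=a^{(m-1)}-a^{(m)}$ satisfies $|d_m|+|I||d_m'|\le Ce_{\omega,I}$ on the triple $3I$ whenever $|I|=2^m$. A partition of unity therefore gives
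$$a_\omega=\text{const}+\sum_Ie_{\omega,I}\,\phi_{\omega,I},\qquad\operatorname{supp}\phi_{\omega,I}\subset3I,\quad|\phi_{\omega,I}'|\le C/|I|.\tag{6}$$

At each scale the supports have bounded overlap. Also $\sum_{|I|=2^m}\langle I\rangle^{-19/10}\le C2^{-19m/10}$. So Hölder's inequality gives
$$\|a_\omega\|_p\le C\sum_m\Big(\sum_{|I|=2^m}e_{\omega,I}^p\Big)^{1/p}\le C\sum_m2^{-m/20}V_\omega\le CV_\omega.\tag{7}$$

Any two weights are comparable, with constants depending on the weights. So Proposition 7 implies, for every weight,
$$\sum_{\omega,I}\langle I\rangle^{1/2}e_{\omega,I}^2<\infty.\tag{8}$$
In particular $\sum_\omega V_\omega^2<\infty$, and (6) converges in $p$-variation.

### 5.2. The remainder vanishes

Read an infinite sequence of letters until $\pm w(n)$ has first appeared or $N$ letters have been read. Let $\mathcal L(n,N)$ be the finite, prefix-free set of words obtained in this way.

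**Lemma 11.** *With variation taken on $[-A,A]$,*
$$\lim_{j\to\infty}\ \limsup_{N\to\infty}\sum_{\alpha\in\mathcal L(n_j,N)}\|u\circ\psi_\alpha\|_p^2=0.$$

*Proof.* After multiplying $u$ by a constant, we may assume $W=(1+|z-t|)^{-4}$.

*Cutting into pieces.* Apply the branches in $\alpha$, from right to left, to $x\in K_0=[-A,A]$. Let $K_b$ be the set of $x$ for which each of the first $b$ branches is applied at a point of $[-t,t]$. These sets are nested closed intervals.

The *pieces* of $\alpha$ are $K_{|\alpha|}$ and the closures of the components of $K_b\setminus K_{b+1}$, with degenerate ones discarded. The latter have *index* $b$. There are two pieces of index $0$. There is at most one of each index $b\geq1$, since no cell contains both $t$ and $-t$.

If a piece has index $b$ and $K_{b+1}$ is nondegenerate, then the image of $K_b$ after $b$ steps contains $\pm t$ in its interior. So $b$ is a border of $\alpha$. Thus **all pieces but at most one are indexed by borders**.

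*Summing over pieces.* For a piece of index $b$, write $\alpha=\beta k\gamma$ with $|\gamma|=b$. Then $\psi_\gamma$ maps the piece onto an interval in $\pm[t,A]$ with itinerary $\gamma$. So on this piece, $u\circ\psi_\alpha$ is a reparametrized restriction of $a_\omega$, where $\omega=(\beta,k\pi\pm\pi/2)$. On $K_{|\alpha|}$ it is a reparametrized restriction of $u|_{[-A,A]}$.

Let $\alpha$ range over a prefix-free set of words of length at least $n$. The restrictions of any one function are to intervals with disjoint interiors. By Lemma 1(3), their lengths in the coordinate $x$ tend uniformly to zero as $n\to\infty$.

For a given function $a$, the squared variations of its restrictions sum to at most $\|a\|_p^p$ times the $(2-p)$-th power of the largest of these variations. This bound is at most $\|a\|_p^2$ and tends to zero. By (7), (8) and dominated convergence,
$$\sum_\alpha\ \sum_{\text{pieces }X}\|u\circ\psi_\alpha|_X\|_p^2\le\varepsilon(n),\qquad\varepsilon(n)\to0,\tag{9}$$
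where $\varepsilon(n)$ does not depend on the set of words.

*Counting pieces.* A word of length $N$ not containing $\pm w(n_j)$ has at most $n_j+2$ pieces. By Cauchy–Schwarz, these words contribute at most $(n_j+2)\varepsilon(N)$, which tends to zero as $N\to\infty$.

Every other word of $\mathcal L(n_j,N)$ ends with its first occurrence of $\pm w(n_j)$. Each of its borders is therefore $n_j$ or a border of $w(n_j)$. In Case I, these words contribute at most $C\varepsilon(n_j)$.

In Case II, by (C1), each such word has at most $j+n_0+1$ pieces indexed by borders $b\le n_{j-1}$, and at most two other pieces. For pieces of the first kind, (C2) shows that $\beta$ contains $\pm w_{j-1}$. Hence $\Delta_\omega\subset E_{j-1}$. Hölder's inequality, (8) and Lemma 9 give
$$\sum_{\Delta_\omega\subset E_{j-1}}V_\omega^2\le C\mu(E_{j-1})^{4/5}\le Cj^{-4/3}.$$
So these words contribute at most $C\varepsilon(n_j)+Cj\cdot j^{-4/3}$, which tends to zero. ∎

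### 5.3. A Stokes formula

For a word $\beta$, consider the plane path
$$\gamma_\beta(x)=\big(u(\psi_\beta x),\ \tilde u(\tilde\psi_\beta Hx)\big),\qquad x\in[-A,A].$$
It has finite $p$-variation, by the decomposition into pieces. Close it by a straight chord, and let $\mathcal A(\beta)$ be the integral of $x_1\,dx_2$ around the resulting loop. If $u(\pm A)=0$, then
$$\mathcal A(\emptyset)=\int_{-A}^Au\,d(\tilde u\circ H).$$

Let $\Lambda$ be the odd homeomorphism of $\mathbb R$ that is linear on $[-\xi_0,\xi_0]$ and satisfies $\Lambda(\operatorname{Re}\ell(x))=\operatorname{Re}\tilde\ell(Hx)$ for $t<x\le A$. Put
$$\mathcal B(\omega)=\int_{\mathbb R}a_\omega\,d(\tilde a_\omega\circ\Lambda).$$

**Lemma 12.** *We have $|\mathcal A(\emptyset)|\le C+\sum_\omega|\mathcal B(\omega)|$, with $C$ independent of the functions and weights.*

*Proof.* Since $H\psi_k=\tilde\psi_kH$ on $[-t,t]$, the paths $\gamma_{\beta k}|_{[-t,t]}$ concatenate to $\gamma_\beta$.

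At an interior pole $c=k\pi+\pi/2$, the leftover arcs are $\gamma_{\beta k}|_{[t,A]}$ and $\gamma_{\beta(k+1)}|_{[-A,-t]}$. Together with one chord they form a loop with integral $-\mathcal B(\beta,c)$. Hence
$$\mathcal A(\beta)=\sum_k\mathcal A(\beta k)+\sum_{|c|<A}\mathcal B(\beta,c)+\mathcal E(\beta),\tag{10}$$
where $\mathcal E(\beta)$ is the integral over a cycle made of boundedly many chords and the two leftover arcs at $\pm A$.

Fix a connected finite union $\Gamma\subset\mathbb H\cup\{\pm A\}$ of smooth arcs that contains $\psi_{\nu_0}([t,A])$, $\psi_{-\nu_0}([-A,-t])$ and all the points $\psi_k(\pm A)$. As in Lemma 6, for $\beta\ne\emptyset$ the map $\psi_\beta$ continues univalently across a fixed interval about $A$, and likewise about $-A$, with values in $\mathbb H$.

By (K), the total variation of $u\circ\psi_\beta$ on $\Gamma$ is at most $C\mu(\Delta_{(\beta,\pi/2)})^{1/2}$. This also holds for $\beta=\emptyset$, because the centres of $W$ stay away from $\Gamma$. The same applies with tildes. Therefore
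$$|\mathcal E(\beta)|\le C\big(\mu(\Delta_{(\beta,\pi/2)})\,\tilde\mu(\tilde\Delta_{(\beta,\pi/2)})\big)^{1/2},\qquad\text{and so}\qquad\sum_\beta|\mathcal E(\beta)|\le C.$$

Iterate (10) down to the words of $\mathcal L(n_j,N)$. By Young's inequality, Cauchy–Schwarz and Lemma 11 for both maps, $\sum_{\alpha\in\mathcal L(n_j,N)}|\mathcal A(\alpha)|$ can be made arbitrarily small. ∎

### 5.4. Proof of Theorem 10

For $Y\geq1$, let $L(Y)$ be the least $L\ge1$ such that
$$|\Lambda X|\le L\max(1,|X|),\qquad|X|\le L\max(1,|\Lambda X|)$$
for all intervals $X$ with $X,\Lambda X\subset[-Y,Y]$. Trivially $L(Y)\le2Y$.

**Step 1: the cost is logarithmic in $L$.** By (6),
$$\mathcal B(\omega)=\sum_{I,J}e_{\omega,I}\,\tilde e_{\omega,J}\,b(I,J),\qquad b(I,J)=\int\phi_{\omega,I}\,d(\tilde\phi_{\omega,J}\circ\Lambda).$$
Estimating directly, and also after integrating by parts, we get
$$|b(I,J)|\le C\min\Big(\frac{|\Lambda(3I)\cap3J|}{|J|},\ \frac{|3I\cap\Lambda^{-1}(3J)|}{|I|}\Big).$$

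Consider the block $|I|=2^m$, $|J|=2^{m'}$ of the matrix $|b(I,J)|$. Its row and column sums are at most $C$. By Schur's test, its norm on $\ell^2$ is at most $C$.

Call $I$ *near* if $3I\subset[-Y,Y]$, and *far* otherwise. When both indices are restricted to near intervals, the row sums are also at most $CL(Y)2^{m-m'}$, and the column sums at most $CL(Y)2^{m'-m}$. So the near block has norm at most
$$C\min\big(1,(L(Y)2^{-|m-m'|})^{1/2}\big).$$
The sum of these bounds over $m-m'\in\mathbb Z$ is at most $C\log(2L(Y))$. Since $\sum e_{\omega,I}^2\le1$ and $\sum\tilde e_{\omega,J}^2\le1$, all near pairs together contribute at most $C\log(2L(Y))$ to $\sum_\omega|\mathcal B(\omega)|$.

The other pairs contribute at most $C\sum_\omega(V_\omega^{\rm far}\tilde V_\omega+V_\omega\tilde V_\omega^{\rm far})$. Here $V_\omega^{\rm far}$ is defined like $V_\omega$, using only far intervals. For these intervals, $|y|\ge Y/2$ on $Q_I$.

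Suppose the weights are centred at $t$ and $\tilde t$, with all radii at least $e^{-Y_1}$. Take $Y=2Y_1^2$. Proposition 7 gives
$$\sum_\omega(V_\omega^{\rm far})^2\le CY^{1/10-2/3},\qquad\sum_\omega V_\omega^2\le CY^{1/10},$$
and the same with tildes. So the far contribution is bounded, and Lemma 12 yields
$$|\mathcal A(\emptyset)|\le C\log\big(2L(2Y_1^2)\big).\tag{11}$$

**Step 2: $L$ is bounded.** Let $X$ and $\Lambda X$ lie in $[C,Y]$, with $|X|\le1$ and $s=|\Lambda X|\ge1$. Let $X'\subset(t,A)$ correspond to $X$ under $x=t+2t/(e^\xi-1)$.

Choose a bump function $u$, at scale $e^{-\min X}$, that equals $1$ on $X'$ and vanishes on $\mathbb R\setminus(t,A)$. Let $\tilde u$ be $s^{-1/2}\log|z-\tilde t|$, truncated to its range on $H(X')$.

Then $|\nabla u|^2\le CW$ and $|\nabla\tilde u|^2\le C\tilde W$ for weights centred at $t$ and $\tilde t$, with radii at least $e^{-Y}$. For $\tilde W$, average over the radii $e^{-\xi}$ with $\xi$ an integer in the closure of $\Lambda X$. Also $|\mathcal A(\emptyset)|\ge\sqrt s/C$. So (11) gives $s\le C\log^2(2L(2Y^2))$.

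We can exchange the two maps, use oddness, and subdivide longer intervals. Intervals in a fixed compact set affect only the constant. Thus
$$L(Y)\le C\log^2\big(2L(2Y^2)\big).$$

If some $L(Y_0)$ were sufficiently large, this would give $L(Y_{i+1})\ge L(Y_i)^3$ along the sequence $Y_{i+1}=2Y_i^2$. Then
$$L(Y_0)^{3^i}\le L(Y_i)\le2Y_i=(2Y_0)^{2^i},$$
which fails for large $i$. So $L$ is bounded.

**Step 3: conclusion.** We can now take $Y=\infty$ in Step 1, so that all pairs are near. This gives $|\mathcal A(\emptyset)|\le C$ for **all** weights.

Let $|x|\le\pi/2$, let $r$ be small, and suppose
$$s=\log\frac{H(x+r)-H(x-r)}{H(x+r)-H(x)}\ge1.$$
Take a bump function $u$ at scale $r$ that equals $1$ on $[x-r,x]$ and vanishes on $\mathbb R\setminus[x-2r,x+r]$. Let $\tilde u$ be $s^{-1/2}\log|z-H(x+r)|$, truncated to its range on $H([x-r,x])$.

As before, their squared gradients are bounded by constant multiples of weights. Since $|\mathcal A(\emptyset)|=\sqrt s$, we get $s\le C$. The mirror estimate is identical. Periodicity and compactness handle the remaining $x$ and $r$. Hence $H$ is quasisymmetric. ∎

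## 6. Proofs of the main results

**Lemma 13.** *Near a virtual parameter $t_*$, every non-virtual parameter has a real attracting periodic point.*

*Proof.* Let $f_{t_*}^n(t_*)$ be a pole. Extend $|f_t^{n+1}(x)|$ by the value $t$ at the nearby prepole. The result is $C^1$ near $(t,x)=(t_*,t_*)$, and at $t=t_*$ it has a fixed point of multiplier $0$. This fixed point persists and remains attracting. If it is the prepole, it equals $t$, and $t$ is virtual. Otherwise it is an attracting periodic point of $f_t$. ∎

### Proof of Theorem B

We use Sullivan's pullback and open–closed arguments. Suppose $t\ne\tilde t$ are aperiodic with the same kneading sequence $\nu$. Write $T,\tilde T$ for the two tangent maps, and $P$ for the $T$-orbit of $\{\pm t\}$.

**The Julia set is the sphere.** We use the following classical facts [KK, Be]. Tangent maps have no wandering or Baker domains. Every attracting or parabolic cycle attracts an asymptotic value. The boundary of a rotation domain lies in $\overline P\cup\{\infty\}$.

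An attracting or parabolic cycle would therefore contain a real point, contrary to Lemma 1. A rotation domain would contain a component of $\mathbb C\setminus([-t,t]\cup i\mathbb R)$, and hence a pole. So the Fatou set is empty, and $\bigcup_nT^{-n}(0)$ is dense.

**A quasiconformal conjugacy.** Define $H_*(t\tan x)=\tilde t\tan H(x)$. By Theorem 10, $H_*$ is an odd quasisymmetric homeomorphism of $\mathbb R$, and $H_*\asymp H$ near $0$. The maps $x\mapsto H(x)$ and $iy\mapsto iH_*(y)$ together conjugate $T$ to $\tilde T$ on the two axes.

Change $H$ outside $[-A,A]$ to an odd quasisymmetric map that equals $H_*$ near infinity. We obtain a quasisymmetric map of the boundary of the first quadrant. Extend it quasiconformally [BA] and reflect in both axes. The resulting map $h_0$ agrees with the conjugacy on $P$.

The map $T:\mathbb C\to\widehat{\mathbb C}\setminus\{\pm t\}$ is a universal covering. It sends each half-strip
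$$\{j\pi/2<\operatorname{Re}z<(j+1)\pi/2,\ \pm\operatorname{Im}z>0\}$$
onto a quadrant and is injective on its closure.

Define lifts by $\tilde Th_{n+1}=h_nT$ and $h_{n+1}(0)=0$. By induction, $h_{n+1}$ is odd, commutes with $z\mapsto z+\pi$, preserves every half-strip, and agrees with $h_n$ on $P\cup T^{-n}(0)$. All the $h_n$ have the same maximal dilatation. So they converge to a quasiconformal conjugacy $h$ with $h(t)=\tilde t$.

**Deformation.** The Beltrami coefficient $\kappa$ of $h$ is $T$-invariant, even and $\pi$-periodic. For $|\lambda|<1/\|\kappa\|_\infty$, let $h^\lambda$ have coefficient $\lambda\kappa$ and fix $0,\pi,\infty$. It is odd and commutes with translation by $\pi$. Put $t_\lambda=h^\lambda(t)$.

Then $h^\lambda T(h^\lambda)^{-1}$ is a Möbius function of $e^{2iz}$. It fixes $0$ and tends to $\mp t_\lambda$ as $\operatorname{Im}z\to\pm\infty$, so it equals $T_{t_\lambda}$.

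The holomorphic function $\lambda\mapsto t_\lambda$ takes the values $t$ and $\tilde t$, so it is open. Hence no parameter in some real neighbourhood of $t$ is virtual. The kneading sequence is constant on that neighbourhood.

This applies to every parameter with kneading sequence $\nu$, so the set of such parameters is open. It is bounded, since it lies in one cell. It is also closed: by Lemmas 1 and 13 a limit point is not virtual, so it has kneading sequence $\nu$. No nonempty subset of $\mathbb R$ has all three properties. ∎

### Proof of Theorem A

Openness is clear. For $t<1$, the origin is attracting. For $1<t<\pi/2$, the minimum principle shows that $f_t$ is strictly concave on $(0,\pi/2)$. Its periodic points are then the repelling origin and two attracting fixed points.

Virtual parameters are countable. Indeed, by induction, $t\mapsto T_t^n(t)$ is meromorphic off a closed countable subset of $\mathbb C$, and it is finite near $0$.

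Suppose an open interval $U\subset(\pi/2,\infty)$ contains no hyperbolic parameter. By Lemma 13 it contains no virtual parameter. So the kneading sequence is constant on $U$, and by Theorem B it is periodic. By Lemma 1, each $f_t$ with $t\in U$ has a cycle of multiplier $1$. Thus for some $n$ the set
$$\mathcal N=\{(t,x):t>1,\ f_t^n(x)=x,\ (f_t^n)'(x)=1\}$$
has uncountable projection to the $t$-axis.

Since $f_t'$ is bounded and tends to $0$ at the poles, locally uniformly in $t$, these cycles stay away from the poles. So $\mathcal N$ is a closed real-analytic subset of $(1,\infty)\times\mathbb R$. Its projection is proper and has finite fibres. Locally, $\mathcal N$ is a finite union of points and analytic branches.

Let $t_*\ge\pi/2$ be the least non-isolated point of the projection. Some branch over $t_*$ has an injective Puiseux parametrization $s\mapsto(t_*+s^k,x(s))$ for small real $s$. By the minimality of $t_*$, the integer $k$ is even.

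Hence two distinct multiple fixed points $x(\pm s)$ of the same map merge at $x(0)$. It follows that $f_{t_*}^n(x)=x+O((x-x(0))^4)$. This contradicts $Sf_{t_*}^n<0$. ∎

### Proof of Corollary C

For $t\le\pi$, the unimodal kneading sequence of $|f_t|$ is $(|\nu_j|)$, and it determines $\nu$. Infinite renormalizability of doubling type means that this sequence is the Feigenbaum sequence $\nu^F$, which is not periodic. It occurs at $t_\infty$ by [CJK1], and nowhere else by Theorem B.

In a $C^1$ unimodal family, every admissible kneading sequence lying between those at two parameters occurs at an intermediate parameter [CE, §III.1]. Our sequence is minimal for small $t$ and maximal at $t=\pi$. By uniqueness, it is therefore below $\nu^F$ for $t<t_\infty$ and above $\nu^F$ for $t>t_\infty$. A unimodal map has positive entropy exactly when its kneading sequence exceeds $\nu^F$ (see [CE, MvS]). ∎

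## References

- [BA] A. Beurling, L. Ahlfors, *The boundary correspondence under quasiconformal mappings*, Acta Math. 96 (1956).
- [Be] W. Bergweiler, *Iteration of meromorphic functions*, Bull. Amer. Math. Soc. 29 (1993).
- [CE] P. Collet, J.-P. Eckmann, *Iterated Maps on the Interval as Dynamical Systems*, Birkhäuser, 1980.
- [CJK1] T. Chen, Y. Jiang, L. Keen, *Cycle doubling, merging, and renormalization in the tangent family*, Conform. Geom. Dyn. 22 (2018), 271–314.
- [CJK2] T. Chen, Y. Jiang, L. Keen, *Transversality at virtual centers*, arXiv:2610.28433.
- [CvS] T. Clark, S. van Strien, *Quasisymmetric rigidity in one-dimensional dynamics*, arXiv:1805.09284.
- [FV] P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge, 2010.
- [GS] J. Graczyk, G. Świątek, *Generic hyperbolicity in the logistic family*, Ann. of Math. 146 (1997).
- [Gu] J. Guckenheimer, *Sensitive dependence to initial conditions for one dimensional maps*, Comm. Math. Phys. 70 (1979).
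- [KK] L. Keen, J. Kotus, *Dynamics of the family $\lambda\tan z$*, Conform. Geom. Dyn. 1 (1997), 28–57.
- [KSvS] O. Kozlovski, W. Shen, S. van Strien, *Rigidity for real polynomials*, Ann. of Math. 165 (2007).
- [LS] G. Levin, G. Świątek, *Dynamics and universality of unimodal mappings with infinite criticality*, arXiv:math/0306033.
- [LSvS] G. Levin, W. Shen, S. van Strien, *Positive transversality via transfer operators and holomorphic motions with applications to monotonicity for interval maps*, arXiv:1902.06732.
- [Ly] M. Lyubich, *Dynamics of quadratic polynomials I–II*, Acta Math. 178 (1997).
- [MvS] W. de Melo, S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.
- [NS] S. Nag, D. Sullivan, *Teichmüller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle*, Osaka J. Math. 32 (1995).
- [RvS1] L. Rempe-Gillen, S. van Strien, *Density of hyperbolicity for classes of real transcendental entire functions and circle maps*, arXiv:1005.4627.
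- [RvS2] L. Rempe, S. van Strien, *Absence of line fields and Mañé's theorem for non-recurrent transcendental functions*, arXiv:0802.0666.
- [Sc] O. Schramm, *Transboundary extremal length*, J. Anal. Math. 66 (1995).
- [Yo] L. C. Young, *An inequality of the Hölder type, connected with Stieltjes integration*, Acta Math. 67 (1936).
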